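\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\Ho}{\mathcal H_\omega}
\newcommand{\R}{\mathbb R}

\title{An elementary classification of the isometries\\ of the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Darvas's theorem that the global isometries of the space of K\"ahler metrics come from biholomorphisms and anti-biholomorphisms. Weak geodesics and the metric completion are replaced by one observation: the germs of two K\"ahler potentials at two different points are germs of a single K\"ahler potential. We also give an elementary proof of Lempert's description of the differential of an isometry, which is the starting point of both arguments. Along the way we show that $C^1$ isometries are smooth.
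\end{abstract}

\section{The main results}

Fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n\geq1$. Its \emph{space of K\"ahler potentials}
$$\Ho:=\{u\in C^\infty(X) \ : \ \omega_u:=\omega+i\ddbar u>0\}$$
is a convex open subset of the Fr\'echet space $C^\infty(X)$. With $\mu_u$ denoting the probability measure $\omega_u^n/\int_X\omega^n$, the $L^2$ metric of Mabuchi, Semmes and Donaldson \cite{Ma87,Se92,Do99} is
$$\langle\xi,\eta\rangle_u:=\int_X\xi\eta\,d\mu_u,\qquad \xi,\eta\in T_u\Ho\simeq C^\infty(X).$$
A map $F$ defined on an open subset of $\Ho$ is $C^1$ if it is continuous and its directional derivatives $F_*(u)\xi$ exist and are jointly continuous in $(u,\xi)$. As in \cite{Le19}, a \emph{differentiable $L^2$ isometry} is a $C^1$ diffeomorphism between open subsets of $\Ho$ whose differential preserves the metric.

\paragraph{Global isometries.} There are two basic examples. The first is the \emph{Monge--Amp\`ere flip} $\mathcal I(u):=u-2I(u)$, where the Monge--Amp\`ere energy $I$ is determined by $I(0)=0$ and $I_*(u)\xi=\int_X\xi\,d\mu_u$. For the second, let $f:X\to X$ be a biholomorphism with $[f^*\omega]=[\omega]$, or an anti-biholomorphism with $[f^*\omega]=-[\omega]$. We say that $F:\Ho\to\Ho$ is \emph{induced by} $f$ if, with the corresponding sign,
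\begin{equation}\label{eq: induced}
F(u)=F(0)+u\circ f\quad\text{and}\quad \omega_{F(u)}=\pm f^*\omega_u,\qquad u\in\Ho.
\end{equation}
Our purpose is to give a simple proof of the following theorem of Darvas \cite[Theorem 1.1]{Da21}.

\begin{theorem}\label{thm: main}
If $F:\Ho\to\Ho$ is a differentiable $L^2$ isometry, then exactly one of the maps $F$ and $F\circ\mathcal I$ is induced by a biholomorphism preserving $[\omega]$ or by an anti-biholomorphism sending $[\omega]$ to $-[\omega]$.
\end{theorem}

The two corollaries drawn in \cite{Da21} follow at once. Here $\mathcal H\simeq I^{-1}(0)$ is the space of K\"ahler metrics in the class $[\omega]$.

\begin{corollary}\label{cor: metrics}
Every differentiable $L^2$ isometry of $\mathcal H$ has the form $\omega'\mapsto f^*\omega'$ with $f$ a biholomorphism, or $\omega'\mapsto -f^*\omega'$ with $f$ an anti-biholomorphism.
\end{corollary}

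\begin{corollary}\label{cor: symmetry}
No differentiable $L^2$ isometry $\Ho\to\Ho$ has differential $-\mathrm{Id}$ at any point. In particular, $\Ho$ has no global symmetries.
\end{corollary}

\paragraph{Relation to Darvas's proof.} By a local theorem of Lempert (Theorem \ref{thm: Lempert} below), after possibly composing with $\mathcal I$ we have $F_*(u)\xi=\pm\,\xi\circ G_u$, where $G_u$ is a diffeomorphism of $X$. For local isometries, such as those constructed in \cite{BCKR20,Le19}, $G_u$ typically varies with $u$. The difficulty in Theorem \ref{thm: main} is to show that for global isometries it does not.

Darvas extends $F$ to the metric completion of $\Ho$ \cite{Da17} and treats the two signs by separate arguments. These rely on Chen's weak geodesics and $\varepsilon$-geodesics \cite{Ch00}, on the $L^p$ distances and their convergence properties \cite{Da15}, and on regularization of quasi-plurisubharmonic functions \cite{BK07}.

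We use none of these tools, and treat both signs together. Fix $y\in X$. Two-variable calculus shows that the point $G_u(y)$ does not move when $u$ is modified away from it. If $G_u(y)\neq G_v(y)$, we write down a K\"ahler potential $w$ that equals $u$ near $G_u(y)$ and $v$ near $G_v(y)$. Then $G_w(y)$ equals both points, which is absurd.

The reduction by $\mathcal I$, and the idea of reading off holomorphy from the commutation of pullback with $i\ddbar$, are taken from \cite{Da21}. The regularized maximum that produces $w$ is a standard device \cite[Chapter I, Lemma 5.18]{De12}, as is its combination with logarithmic poles. A regularized maximum also appears in \cite{Da21}, in a different role.

\paragraph{Regularity of isometries.} A reader who accepts Lempert's theorem, as \cite{Da21} does, can stop at the end of Section 3. However, the proof of that theorem in \cite{Le19} also rests on \cite{Ch00}, and on real analytic techniques. To show that no such input is needed, we reprove it in Section 4 from the classical formula for the curvature of $\Ho$. The first step is the following statement. It was posed as a question in \cite[Section 1]{Le19}, and to our knowledge it is new.

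\begin{theorem}\label{thm: smooth}
Every differentiable $L^2$ isometry between open subsets of $\Ho$ is $C^\infty$.
\end{theorem}

\section{Preliminaries}

\subsection{The examples}

Since $I(u+c)=I(u)+c$ for $c\in\R$, the flip is an involution and $\mathcal I(u+c)=\mathcal I(u)-c$. It does not change $\omega_u$, and its differential $\xi\mapsto\xi-2\int_X\xi\,d\mu_u$ is an orthogonal reflection. Hence it is an isometry.

For $f$ as in Section 1, the $\ddbar$-lemma gives $\phi\in\Ho$ with $\omega_\phi=\pm f^*\omega$. The map $u\mapsto\phi+u\circ f$ satisfies \eqref{eq: induced}, and it is an isometry by change of variables. It is determined by $f$ up to an additive constant. The maps written down in \cite[Section 2.3]{Da21} are those with $I(\phi)=0$. In Theorem \ref{thm: main} the constant must be left free, because the translations $u\mapsto u+c$ are isometries.

\subsection{The differential of an isometry}

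The following is \cite[Theorem 1.1]{Le19}. The proof we give in Section 4 is independent of Section 3.

\begin{theorem}[Lempert]\label{thm: Lempert}
Let $F$ be a differentiable $L^2$ isometry and $u$ a point of its domain. There are a smooth diffeomorphism $G_u$ of $X$ and numbers $a\in\{1,-1\}$, $b\in\{0,2a\}$ such that $G_u^*\omega_u=\pm\omega_{F(u)}$ and
\begin{equation}\label{eq: Lempert}
F_*(u)\xi=a\,\xi\circ G_u-b\int_X\xi\,d\mu_u,\qquad \xi\in C^\infty(X).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Da21} isometries are described as bijective $C^1$ maps, and Lempert's theorem, which concerns $C^1$ diffeomorphisms, is applied to them. We therefore read the definition in Lempert's sense. Our proof of Theorem \ref{thm: main} uses only that $F:\Ho\to\Ho$ is $C^1$ and satisfies the conclusion of Theorem \ref{thm: Lempert}, so it covers every map to which the argument of \cite{Da21} applies.
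\end{remark}

\begin{lemma}\label{lem: continuity}
If the domain of $F$ is $\Ho$, then $a$ and $b$ do not depend on $u$, and $u\mapsto G_u(y)$ is continuous for each $y\in X$.
\end{lemma}

\begin{proof}
The functional $\xi\mapsto(F_*(u)\xi)(y)$ is the measure $a\delta_{G_u(y)}-b\mu_u$. As $\mu_u$ has no atoms, this functional determines the triple $(a,b,G_u(y))$, which lies in the compact space $\{\pm1\}\times\{0,\pm2\}\times X$. If $u_j\to u$, then passing to the limit in \eqref{eq: Lempert} shows that any limit point of the triples of the $u_j$ is the triple of $u$. So the triple is continuous in $u$. Since $\Ho$ is connected, $a$ and $b$ are constant.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

We begin with the gluing lemma. The potential it produces may be far from the two given ones, which is why the argument does not apply to local isometries.

\begin{lemma}\label{lem: glue}
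Let $u,v\in\Ho$ and let $x,x'\in X$ be distinct. There is $w\in\Ho$ such that $w=u$ near $x$ and $w=v$ near $x'$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $z$ centered at $x$, on a chart not containing $x'$, and a cutoff function $\chi$ supported in this chart and equal to $1$ near $x$. The function $\psi:=\chi\log|z|^2$ vanishes near $x'$, is plurisubharmonic near $x$, and is smooth on $X\setminus\{x\}$. Hence $i\ddbar\psi\geq-C\omega$ on $X\setminus\{x\}$ for some $C$. Define $\psi'$ in the same way, with $x$ and $x'$ interchanged. For small $\varepsilon>0$ the functions
$$p:=u+\varepsilon\psi',\qquad q:=v+\varepsilon\psi$$
satisfy $\omega_p>0$ and $\omega_q>0$ on $X\setminus\{x,x'\}$.

Let $m:\R\to\R$ be smooth and convex, with $m(t)=\max(t,0)$ for $|t|\geq1$. On $X\setminus\{x,x'\}$ set $w:=q+m(p-q)$. Since $0\leq m'\leq1$ and $m''\geq0$,
$$\omega_w=m'\,\omega_p+(1-m')\,\omega_q+m''\,i\partial(p-q)\wedge\bar\partial(p-q)>0.$$
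Now $p-q$ tends to $+\infty$ at $x$ and to $-\infty$ at $x'$. So $w=p=u$ near $x$ and $w=q=v$ near $x'$. In particular $w$ extends to an element of $\Ho$.
\end{proof}

\begin{proposition}\label{prop: Dirac}
Let $\Phi:\Ho\to\R$ be $C^1$, and suppose that $\Phi_*(u)\xi=\xi(g(u))$ for all $u$ and $\xi$, where $g:\Ho\to X$ is continuous. Then $g$ is constant.
\end{proposition}

\begin{proof}
We first show that for $u,w\in\Ho$,
\begin{equation}\label{eq: locality}
w=u\text{ near the point }g(u)\quad\Longrightarrow\quad g(w)=g(u).
\end{equation}
Let $O$ be an open neighborhood of $g(u)$ on which $w=u$. Put $u_t:=u+t(w-u)$ and $J:=\{t\in[0,1]:g(u_t)\in O\}$, an open subset of $[0,1]$. If $t_0\in J$ and $\xi\in C^\infty(X)$, then for $(t,s)$ in a small rectangle around $(t_0,0)$ we have $g(u_t+s\xi)\in O$, and so
$$\partial_t\,\Phi(u_t+s\xi)=(w-u)\big(g(u_t+s\xi)\big)=0.$$
Thus $\Phi(u_t+s\xi)$ does not depend on $t$ in this rectangle. Neither does its $s$-derivative at $s=0$, which is $\xi(g(u_t))$. It follows that $\xi(g(u_t))$ is constant on each component of $J$, and as $\xi$ is arbitrary, so is $g(u_t)$. The closed set $\{t\in[0,1]:g(u_t)=g(u)\}\subset J$ is therefore also open. It contains $0$, hence it contains $1$. This proves \eqref{eq: locality}.

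Suppose now that $g(u)\neq g(v)$. Lemma \ref{lem: glue} gives $w\in\Ho$ equal to $u$ near $g(u)$ and to $v$ near $g(v)$. By \eqref{eq: locality}, $g(u)=g(w)=g(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Induced maps commute with adding constants, while $\mathcal I(u+c)=\mathcal I(u)-c$. So $F$ and $F\circ\mathcal I$ are not both induced.

By Lemma \ref{lem: continuity}, $a$ and $b$ are constants. If $b=2a$, then \eqref{eq: Lempert} gives $(F\circ\mathcal I)_*(u)\xi=a\,\xi\circ G_{\mathcal I(u)}$. Replacing $F$ by $F\circ\mathcal I$ if necessary, we may thus assume that $b=0$, and we must show that $F$ is induced.

For each $y\in X$, apply Proposition \ref{prop: Dirac} to $\Phi(u):=aF(u)(y)$ and $g(u):=G_u(y)$. We find that $f:=G_u$ is independent of $u$. Integrating \eqref{eq: Lempert} along $t\mapsto tu$ gives
$$F(u)=F(0)+a\,u\circ f.$$
Moreover $f^*\omega_u=\tau\,\omega_{F(u)}$, where the sign $\tau=\pm1$ is independent of $u$ by continuity. Subtracting the case $u=0$, we get
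\begin{equation}\label{eq: commute}
f^*(i\ddbar u)=\tau a\; i\ddbar(u\circ f)
\end{equation}
for $u\in\Ho$, and by scaling for all $u\in C^\infty(X)$.

Fix $y\in X$ and holomorphic coordinates $z$ centered at $f(y)$. Take $u=|z_j|^2$ near $f(y)$, and put $k:=z_j\circ f$. Since $k(y)=0$, the $(1,1)$ part of \eqref{eq: commute} at $y$ reads
$$i\partial k\wedge\bar\partial\bar k-i\partial\bar k\wedge\bar\partial k=\tau a\,\big(i\partial k\wedge\bar\partial\bar k+i\partial\bar k\wedge\bar\partial k\big).$$
So $\bar\partial k(y)=0$ if $\tau a=1$, and $\partial k(y)=0$ if $\tau a=-1$. That is, $f$ is holomorphic in the first case and anti-holomorphic in the second. In both cases the form $\tau a f^*\omega=a\,\omega_{F(0)}$ is positive, so $a=1$. Hence $[f^*\omega]=\tau[\omega]$ and $F$ is induced by $f$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor: metrics} and \ref{cor: symmetry}]
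The map $u\mapsto(u-I(u),I(u))$ identifies $\Ho$ with the Riemannian product $\mathcal H\times\R$. If $F$ is an isometry of $\mathcal H$, then $F\times\mathrm{Id}$ is an isometry of $\Ho$ that commutes with adding constants, so it is induced. For the second corollary, $F_*(u)=-\mathrm{Id}$ would mean $a=-1$, and we have just seen that $a=1$.
\end{proof}

\section{Proof of Theorems \ref{thm: smooth} and \ref{thm: Lempert}}

Write $\omega_u=ig_{j\bar k}\,dz_j\wedge d\bar z_k$, and set
$$\Delta_u\xi:=g^{j\bar k}\xi_{j\bar k},\qquad \Gamma_u(\xi,\eta):=-\mathrm{Re}\,\big(g^{j\bar k}\xi_j\eta_{\bar k}\big).$$
The operator $\Delta_u$ is symmetric with respect to $\mu_u$, and the derivative of $\mu_u$ in the direction $\xi$ is $(\Delta_u\xi)\mu_u$. We use the following classical computation \cite{Ma87,Se92,Do99}. The Levi-Civita derivative along a curve $\gamma$ in $\Ho$ is $D_t\eta=\dot\eta+\Gamma_\gamma(\dot\gamma,\eta)$, and its curvature is
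\begin{equation}\label{eq: curvature}
R_u(\xi,\eta)\zeta=c\,\{\{\xi,\eta\}_u,\zeta\}_u.
\end{equation}
Here $\{\cdot,\cdot\}_u$ is the Poisson bracket of $\omega_u$, and $c\neq0$ is a constant depending only on conventions.

\subsection{Isometries are smooth}

Lempert showed that $C^1$ isometries take energy minimizing curves to $C^2$ geodesics \cite[Corollary 6.4]{Le17}. We apply a variational argument to straight segments instead. Minimality is not needed, because the energy is convex in the velocity.

The energy of a $C^1$ curve $\gamma:[0,1]\to\Ho$ is $E(\gamma):=\frac12\int_0^1\langle\dot\gamma,\dot\gamma\rangle_\gamma\,dt$. Its derivative in the direction of a $C^1$ curve $h:[0,1]\to C^\infty(X)$ is
\begin{equation}\label{eq: variation}
\delta E_\gamma(h)=\int_0^1\!\!\int_X\Big(\dot\gamma\dot h+\tfrac12\dot\gamma^2\Delta_\gamma h\Big)d\mu_\gamma\,dt.
\end{equation}
If $\gamma$ is $C^2$, then
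\begin{equation}\label{eq: EL}
\partial_t(\dot\gamma\mu_\gamma)-\tfrac12\Delta_\gamma(\dot\gamma^2)\,\mu_\gamma=(D_t\dot\gamma)\,\mu_\gamma,
\end{equation}
so $\delta E_\gamma(h)=-\int_0^1\langle D_t\dot\gamma,h\rangle_\gamma\,dt$ whenever $h$ vanishes at $t=0,1$.

\begin{proof}[Proof of Theorem \ref{thm: smooth}]
Let $\gamma_t=u+t\xi$, $t\in[0,1]$, be a segment in the domain of the isometry $F$. The curve $\sigma:=F\circ\gamma$ is $C^1$, and $\theta:=F_*(\gamma)D_t\dot\gamma=F_*(\gamma)\Gamma_\gamma(\xi,\xi)$ is continuous. We claim that $\sigma$ is $C^2$ and $D_t\dot\sigma=\theta$.

Let $\zeta\in C_c^\infty((0,1)\times X)$, and for small $s\in\R$ put $h_s:=F^{-1}(\sigma+s\zeta)-\gamma$. This is a $C^1$ function of $(s,t)$ with values in $C^\infty(X)$, and it vanishes for $s=0$ and for $t=0,1$. As $s\to0$ we therefore have
$$h_s/s\to F_*(\gamma)^{-1}\zeta\quad\text{and}\quad\dot h_s\to0$$
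in $C^\infty(X)$, uniformly in $t$ (dots always denote $t$-derivatives). In particular $\mu_{\gamma+h_s}=(1+\Delta_\gamma h_s+O(s^2))\mu_\gamma$ and $\dot h_s\,\Delta_\gamma h_s=o(s)$. Since $F$ preserves energy and $(\dot\gamma+\dot h_s)^2\geq\dot\gamma^2+2\dot\gamma\dot h_s$, we obtain
\begin{align*}
E(\sigma+s\zeta)-E(\sigma)&=E(\gamma+h_s)-E(\gamma)\geq\delta E_\gamma(h_s)+o(s)\\
&=-\int_0^1\langle D_t\dot\gamma,h_s\rangle_\gamma\,dt+o(s)=-s\int_0^1\langle\theta,\zeta\rangle_\sigma\,dt+o(s).
\end{align*}
The left side is $s\,\delta E_\sigma(\zeta)+o(s)$, and $s$ can have either sign. Hence $\delta E_\sigma(\zeta)=-\int_0^1\langle\theta,\zeta\rangle_\sigma\,dt$. By \eqref{eq: variation}, this says that in the sense of distributions
$$\partial_t(\dot\sigma\mu_\sigma)=\big(\tfrac12\Delta_\sigma(\dot\sigma^2)+\theta\big)\mu_\sigma.$$
The right side is a continuous curve of smooth top degree forms. As in du Bois-Reymond's lemma, integrating in $t$ shows that $\dot\sigma\mu_\sigma$ is a $C^1$ curve of such forms. Since $\mu_\sigma$ is positive and $C^1$, the curve $\dot\sigma$ is $C^1$. Now \eqref{eq: EL} gives the claim.

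The claim says that $\frac{d^2}{dt^2}F(u+t\xi)=Q_{u+t\xi}(\xi,\xi)$, where
$$Q_u(\xi,\eta):=F_*(u)\Gamma_u(\xi,\eta)-\Gamma_{F(u)}\big(F_*(u)\xi,F_*(u)\eta\big).$$
This expression is continuous in $(u,\xi,\eta)$, and symmetric and bilinear in $(\xi,\eta)$. Apply the identity $2\partial_s\partial_t=(\partial_s+\partial_t)^2-\partial_s^2-\partial_t^2$ to $F(u+s\xi+t\eta)$, in the sense of distributions. It shows that the continuous function $F_*(u+s\xi+t\eta)\eta$ has the continuous $s$-derivative $Q_{u+s\xi+t\eta}(\xi,\eta)$. This is then a classical derivative, so
\begin{equation}\label{eq: second}
\frac{d}{ds}\Big|_{s=0}F_*(u+s\xi)\eta=Q_u(\xi,\eta).
\end{equation}
If $F$ is $C^k$ with $k\geq1$, then $Q$ is $C^{k-1}$, and by \eqref{eq: second} $F$ is $C^{k+1}$. Hence $F$ is smooth.
\end{proof}

Equation \eqref{eq: second} says that $F_*$ commutes with covariant differentiation. Since $F$ is smooth, it follows that $F_*$ preserves curvature. By \eqref{eq: curvature}, the operator $A:=F_*(u)$ satisfies
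\begin{equation}\label{eq: triple}
A\{\{\xi,\eta\}_u,\zeta\}_u=\{\{A\xi,A\eta\}_{F(u)},A\zeta\}_{F(u)}.
\end{equation}

\subsection{From curvature to points}

The idea of determining $F_*(u)$ from the curvature is Lempert's \cite{Le19}. Recovering the points of a manifold from a Lie algebra goes back to \cite{SP54}, and is carried out for Poisson brackets in \cite{AG90}. As $A$ is continuous, a dimension count for distributions will do.

In the next lemma $u$ is fixed and omitted from the notation. Call a function of the form $\{\xi,\eta\}$ a \emph{bracket}. Brackets have mean zero. In Darboux coordinates $x_1,\ldots,x_{2n}$ the operators $\{x_j,\cdot\}$ are, up to sign and order, the partial derivatives. Taking a primitive and cutting off both entries, we see that
\begin{equation}\label{eq: germs}
\text{every smooth germ at $x$ is the germ of a bracket supported arbitrarily near $x$.}
\end{equation}

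\begin{lemma}\label{lem: distribution}
Let $\ell$ be a continuous linear functional on $C^\infty(X)$, and put $\ell_h(\zeta):=\ell(\{h,\zeta\})$. Suppose that the $\ell_h$, with $h$ a bracket, span a space $W$ of dimension $2n$. Then $\ell=a\delta_x-b\mu$ for some $x\in X$, $a\neq0$ and $b\in\R$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the supports of these $\ell_h$. The restriction of $\ell_h$ to an open set depends only on the restriction of $h$. So by \eqref{eq: germs}, $W$ has non-zero elements supported arbitrarily near any given point of $S$. Non-zero distributions with disjoint supports are linearly independent, hence $S$ is finite.

Near a point outside $S$, apply \eqref{eq: germs} to the Darboux coordinate functions. We find that all first derivatives of $\ell$ vanish there, so $\ell$ is locally a constant multiple of $\mu$. As $X\setminus S$ is connected, $\lambda:=\ell+b\mu$ is supported in $S$ for some $b\in\R$. Brackets have mean zero, so $\lambda_h=\ell_h$. In particular $\lambda\neq0$.

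Take Darboux coordinates centered at a point $x$ of the support of $\lambda$. Near $x$ we have $\lambda(\zeta)=(P(\partial)\zeta)(0)$, where $P$ is a non-zero polynomial, say of degree $k$. By \eqref{eq: germs}, for every germ $h$ at $x$ the space $W$ contains
\begin{equation}\label{eq: element}
\zeta\mapsto\big(P(\partial)\{h,\zeta\}\big)(0).
\end{equation}
The coordinate functions give the $2n$ independent elements $\zeta\mapsto(\partial_jP(\partial)\zeta)(0)$, which must span $W$. Hence $S=\{x\}$, and every non-zero element of $W$ has order exactly $k+1$.

Now take $h=x_1x^\alpha$, where $x^\alpha$ is a monomial of degree $k$ occurring in $P$. The first derivatives of $h$ are homogeneous of degree $k$, so by Leibniz's rule \eqref{eq: element} equals $\zeta\mapsto\{P(\partial)h,\zeta\}(0)$. This has order exactly one, because $(\partial_1P(\partial)h)(0)\neq0$. Thus $k=0$, and $\lambda$ is a non-zero multiple of $\delta_x$.
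\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Lempert}]
The operator $A=F_*(u)$ is a continuous linear bijection of $C^\infty(X)$, with continuous inverse. Fix $y\in X$ and let $\ell(\zeta):=(A\zeta)(y)$. By \eqref{eq: triple}, and by \eqref{eq: germs} for $\omega_{F(u)}$, the corresponding space $W$ consists exactly of the functionals $\zeta\mapsto d(A\zeta)_y(v)$ with $v\in T_yX$. It has dimension $2n$, so Lemma \ref{lem: distribution} gives $G(y)\in X$, $a(y)\neq0$ and $b(y)$ with
$$(A\zeta)(y)=a(y)\,\zeta(G(y))-b(y)\int_X\zeta\,d\mu_u.$$
In particular $\ell_h(\zeta)=a(y)\{h,\zeta\}_u(G(y))$. Comparing the two descriptions of $W$, we see that
\begin{equation}\label{eq: critical}
d\zeta=0\text{ at }G(y)\quad\Longrightarrow\quad d(A\zeta)=0\text{ at }y.
\end{equation}

\emph{The functions $a,b$ are constant and $G$ is a diffeomorphism.} Given $y_0$ and a neighborhood $O$ of $G(y_0)$, choose $\zeta$ of mean zero, supported in $O$ and equal to $1$ near $G(y_0)$. The smooth function $A\zeta=a\cdot(\zeta\circ G)$ is non-zero at $y_0$, so $G$ maps a neighborhood of $y_0$ into $O$. Thus $G$ is continuous. Consequently $a=A\zeta$ near $y_0$, so $a$ is smooth there, and $da(y_0)=0$ by \eqref{eq: critical}. Hence $a$ is constant. By \eqref{eq: critical} again, $A1=a-b$ is constant, and so is $b$. Now $\zeta\circ G$ is smooth for every $\zeta\in C^\infty(X)$, so $G$ is smooth. The same reasoning attaches a smooth map to $A^{-1}$. Comparing atoms in $AA^{-1}=A^{-1}A=\mathrm{Id}$ shows that this map is the inverse of $G$.

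\emph{The values of $a$ and $b$.} Since $A$ is isometric, $(a-b)^2=1$. If $\zeta$ has mean zero, then $A\zeta=a\,\zeta\circ G$ is orthogonal to $A1=\pm1$. This means that $G$ pushes $\mu_{F(u)}$ forward to $\mu_u$. Comparing the norms of $\zeta$ and $A\zeta$ now gives $a^2=1$, and therefore $b\in\{0,2a\}$.

\emph{The K\"ahler forms.} Where $\xi$ vanishes we have $\{\{\xi^2,\eta\},\eta\}=2\{\xi,\eta\}^2$. Apply \eqref{eq: triple} to $(\xi^2,\eta,\eta)$, with $\xi(G(y))=0$, and evaluate at $y$:
$$\big(\{\xi,\eta\}_u(G(y))\big)^2=\big(\{\xi\circ G,\eta\circ G\}_{F(u)}(y)\big)^2.$$
So the bilinear forms on $T_y^*X$ dual to $G^*\omega_u$ and $\omega_{F(u)}$ have the same square. Being polynomials, they agree up to sign. The sign is continuous in $y$, hence constant. Thus $G^*\omega_u=\pm\omega_{F(u)}$, and we take $G_u:=G$.
\end{proof}

\end{document}
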